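# Projective planes and spectral gaps: a trace and a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zhang showed that incidence graphs of projective planes are the extremal graphs for two spectral gaps: the adjacency gap at 0 when all degrees are at most $d$, and the normalized Laplacian gap at 1 when all degrees are at least $d$. We give short, self-contained proofs of both theorems, including the equality cases and the improved bound $\sqrt{d-2}$. Earlier proofs rely on the classification of graphs with least eigenvalue greater than $-2$. Ours use only elementary linear algebra and treat all $d\ge3$ at once.

## 1. Introduction

Graphs are finite and simple. We write $d_v$ for the degree of a vertex $v$, $N(v)$ for its neighbourhood, $A$ for the adjacency matrix, $D$ for the diagonal matrix of degrees, and $J$ for an all-ones matrix. For a real symmetric matrix $M$, let $g(M)$ be the smallest absolute value of an eigenvalue of $M$. Put
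$$R=D^{-1/2}AD^{-1/2}.$$
The normalized Laplacian $L=I-D^{-1}A$ is similar to $I-R$, so $g(R)=\min_{\lambda\in\sigma(L)}|\lambda-1|$.

Fix an integer $d\ge3$. Let $\mathcal P_d$ be the (possibly empty) family of incidence graphs of projective planes of order $d-1$. We prove the two main theorems of Guo and Zhang [GZ, Theorems 1 and 2].

**Theorem A.** *Let $G$ be connected with maximum degree at most $d$. If $G\in\mathcal P_d$, then $g(A)=\sqrt{d-1}$. Otherwise $g(A)\le\sqrt{d-2}$.*

**Theorem B.** *Let $G$ be connected with minimum degree at least $d$. Then $g(R)\le\sqrt{d-1}/d$, with equality if and only if $G\in\mathcal P_d$.*

A $d$-regular graph has $R=A/d$. Hence Theorem A also gives $g(R)\le\sqrt{d-2}/d$ for every connected $d$-regular graph outside $\mathcal P_d$. Together with Theorem B, this yields every assertion of [GZ, Theorem 4].

### Previous proofs

Mohar and Tayfeh-Rezaie [MT] proved Theorem A for bipartite graphs. The shortest previous route to the general case that I know applies their theorem to the bipartite double cover; see [GZ, Remark 1] and the acknowledgment of Z. Jiang there.

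The proof in [MT] rests on the Doob–Cvetković classification of connected graphs with least eigenvalue greater than $-2$ ([DC]; see [CRS, Theorem 2.3.20]). This classification comes from the theory of root systems [CGSS]. It lists several families of line graphs and 573 exceptional graphs. For irregular $G$, [MT] uses the full classification. For regular $G$, it uses the corollary that a regular graph on the list is complete or an odd cycle. The direct proof in [GZ] uses the same results and, for $d=3$, also the theorem of Acharya, Jeter and Jiang [AJJ] on median eigenvalues of subcubic graphs.

The inequality in Theorem B is due to Jost, Mulas and Zhang [JMZ], and the equality case to [GZ]. The proof in [GZ] first obtains regularity by propagating local degree constraints through the graph, and then applies the Doob–Cvetković corollary.

### What is new

The statements are known. The contribution is three simplifications of their proofs.

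1. **Theorem B follows from one trace inequality** (Section 3). It gives regularity and the absence of 4-cycles at the same time. Neither degree propagation nor any result about the eigenvalue $-2$ is needed.
2. **The regular case of Theorem A follows from one determinant** (Section 4). We prove the required Doob–Cvetković corollary from scratch: in a counterexample, a certain determinant would be both at least 5 and at most 4.
3. **The irregular case of Theorem A is excluded locally** (Section 5), without line graphs or exceptional graphs.

Several ingredients are borrowed. Counting closed 4-walks in this setting goes back to van Dam, Haemers and Koolen [DHK] for regular graphs. It was used for adjacency matrices of graphs with bounded maximum degree in [AF] and [AJZ]. Section 3 is a weighted version for a lower bound on the degrees. The matrix $A^2-(d-2)I$ is taken from [MT]. So are the two small singular configurations in Section 5, which serve there to rule out the exceptional graphs. The coordinates in Section 4 are the usual ones for the root lattice $D_m$. Lemma 1 uses the standard trace argument for the friendship theorem of Erdős, Rényi and Sós [ERS].

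No cited result is used in the proofs below. We do use two standard facts about Gram matrices. A positive semidefinite matrix is the Gram matrix of a list of Euclidean vectors, which are linearly independent if the matrix is positive definite. Appending a vector to a list multiplies the Gram determinant by the squared distance from that vector to the span of the list.

## 2. Recognizing a projective plane

Call two vertices, possibly equal, **linked** if they have a common neighbour. The number of common neighbours of $u$ and $v$ is $(A^2)_{uv}$.

If $G\in\mathcal P_d$, then $G$ is $d$-regular and $A^2=(d-1)I+(J\oplus J)$. Hence $g(A)=\sqrt{d-1}$ and $g(R)=\sqrt{d-1}/d$. In each theorem it therefore remains to show that a large gap forces $G\in\mathcal P_d$. Both proofs end with the following lemma.

**Lemma 1.** *Let $G$ be a connected $d$-regular graph with no 4-cycle. If being linked is a transitive relation, then $G\in\mathcal P_d$.*

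*Proof.* Being linked is an equivalence relation, so the ends of any walk of even length are linked. Fix an edge $xy$, and let $X$ and $Y$ be the classes of $x$ and $y$. Every neighbour of a vertex of $X$ is reached from $y$ by an even walk, so it lies in $Y$. The same holds with $X$ and $Y$ exchanged. By connectedness, $V(G)=X\cup Y$.

Suppose $X=Y$. Then $A^2=(d-1)I+J$. So $A$ has eigenvalue $d$ on the all-ones vector, and only the eigenvalues $\pm\sqrt{d-1}$ on its orthogonal complement. Since $\operatorname{tr}A=0$, we get $d=t\sqrt{d-1}$ for an integer $t$. Then $d-1$ divides $d^2$, and hence divides 1. This contradicts $d\ge3$.

Thus $G$ is bipartite with parts $X$ (points) and $Y$ (lines), and any two distinct vertices in the same part have exactly one common neighbour. Every line has $d\ge3$ points. To obtain four points with no three collinear, take two lines and choose on each two points other than their intersection. So this is a projective plane of order $d-1$. ∎

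## 3. Proof of Theorem B

Put $\gamma=(d-1)/d^2$ and assume $g(R)^2\ge\gamma$. We show that $G\in\mathcal P_d$. For each vertex $u$, let
$$s_u=(R^2)_{uu}=\sum_{v\sim u}\frac1{d_ud_v}\le\frac1d .$$
Equality holds exactly when every neighbour of $u$ has degree $d$.

The trace of $R^4$ is the sum of the weights $1/(d_ud_vd_wd_x)$ over all closed walks $u,v,w,x,u$. The walks with $u=w$ have total weight $\sum_u s_u^2$, and so do the walks with $v=x$. The walks with both properties have total weight
$$\sum_u\sum_{v\sim u}\frac1{(d_ud_v)^2}\le\frac1{d^2}\sum_u s_u .$$
The remaining walks traverse 4-cycles. Let $Q\ge0$ be their total weight. Then
$$\operatorname{tr}R^4\ge Q+\sum_u\Big(2s_u^2-\frac{s_u}{d^2}\Big).$$

The matrix $R$ is similar to the stochastic matrix $D^{-1}A$, so every eigenvalue of $R^2$ lies in $[\gamma,1]$. Using $\gamma+1/d^2=1/d$, we obtain
$$
\begin{aligned}
0&\ge\operatorname{tr}\big[(R^2-I)(R^2-\gamma I)\big]\\
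&\ge Q+\sum_u\Big(2s_u^2-\frac{d+1}{d}\,s_u+\frac{d-1}{d^2}\Big)\\
&=Q+\sum_u\Big(\frac1d-s_u\Big)\Big(\frac{d-1}d-2s_u\Big)\\
&\ge Q+2\sum_u\Big(\frac1d-s_u\Big)^2 .
\end{aligned}
$$
The last step uses $s_u\le1/d$ and $d-1\ge2$. Therefore $Q=0$ and $s_u=1/d$ for all $u$. That is, $G$ has no 4-cycle and is $d$-regular.

Now $A^2-(d-1)I=d^2(R^2-\gamma I)$ is positive semidefinite. Its $(u,v)$ entry is 1 if $u$ and $v$ are linked, and 0 otherwise. It is thus the Gram matrix of unit vectors, and two vertices are linked exactly when their vectors are equal. So being linked is transitive, and Lemma 1 gives $G\in\mathcal P_d$. ∎

## 4. A determinant lemma

The following statement is due to Doob and Cvetković [DC]; see also [CRS, Corollary 2.3.22]. We prove it directly.

**Lemma 2.** *Let $H$ be a connected $k$-regular graph with $k\ge3$. If $B=A(H)+2I$ is positive definite, then $H$ is complete.*

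*Proof.* Every row of the integer matrix $B$ sums to $k+2$. Adding all other columns to the first shows that $k+2$ divides $\det B$. Hence $\det B\ge5$. We suppose that $H$ is not complete and show that $\det B\le4$.

*Step 1: $H$ has an induced cycle $C$ of length $m\ge4$.*

Take a longest induced path $v_1v_2\dots v_t$. Since $H$ is connected and not complete, $t\ge3$. The vertex $v_3$ is adjacent to $v_2$ but not to $v_1$. As $v_1$ and $v_2$ have equal degrees, some vertex $v_0\ne v_2$ is adjacent to $v_1$ but not to $v_2$. This vertex is not on the path, so by maximality it is adjacent to some $v_j$ with $j\ge3$. The least such $j$ gives the induced cycle $C=v_0v_1\dots v_j$.

*Step 2: the Gram determinant of $C$ is 4.*

Represent the vertices $v$ of $H$ by linearly independent vectors $\mathbf v$ with Gram matrix $B$. The vectors of $C$ have the same Gram matrix as
$$e_1+e_2,\quad e_2+e_3,\quad\dots,\quad e_m+e_1$$
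in $\mathbb R^m$. The matrix with these rows has determinant $1-(-1)^m$. By independence, $m$ is odd and the Gram determinant is 4. We identify the span of the vectors of $C$ isometrically with $\mathbb R^m$ in this way.

We shall need the following observation, with indices taken modulo $m$:
$$\text{if } 0\ne y\in\mathbb R^m \text{ and } y_i+y_{i+1}\in\mathbb Z\text{ for all } i,\text{ then } |y|^2\ge1. \tag{1}$$
Indeed, the alternating sum of these $m$ integers is $2y_1$. So either all $y_i$ lie in $\mathbb Z$ or all lie in $\mathbb Z+\frac12$. Thus $|y|^2\ge\min(1,m/4)=1$.

*Step 3: the other vertices do not increase the Gram determinant.*

Append the remaining vertices one at a time, in nondecreasing order of graph distance from $C$. Let $z$ be the next vertex, and let $U$ be the span of the vectors already present. It suffices to show that $\operatorname{dist}(\mathbf z,U)\le1$.

Take a shortest path $z=z_1,z_2,\dots,z_\ell,z_{\ell+1}$ from $z$ to $C$, with $z_{\ell+1}\in C$, and set
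$$\mathbf w=\mathbf z_1-\mathbf z_2+\dots+(-1)^{\ell-1}\mathbf z_\ell .$$
The path is induced, so $|\mathbf w|^2=2\ell-2(\ell-1)=2$. Among $z_1,\dots,z_\ell$, the vertex $z_\ell$ has a neighbour on $C$ and the others have none. Hence the inner products of $\mathbf w$ with the vectors of $C$ are integers, not all zero. By (1), the orthogonal projection $y$ of $\mathbf w$ onto their span satisfies $|y|^2\ge1$. Both $y$ and $\mathbf w-\mathbf z$ lie in $U$, so
$$\operatorname{dist}(\mathbf z,U)^2\le|\mathbf w-y|^2=2-|y|^2\le1 .$$

Therefore $\det B\le4$, a contradiction. ∎

## 5. Proof of Theorem A

Assume $g(A)>\sqrt{d-2}$. We show that $G\in\mathcal P_d$. The matrix
$$B=A^2-(d-2)I$$
is positive definite. Represent the vertices $v$ of $G$ by linearly independent vectors $\mathbf v$ with Gram matrix $B$. Then $|\mathbf v|^2=d_v-d+2$ is 1 or 2. Call $v$ **short** if $|\mathbf v|^2=1$, that is, if $d_v=d-1$.

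For $u\ne v$, the inner product $\langle\mathbf u,\mathbf v\rangle$ counts the common neighbours of $u$ and $v$. Since $|\mathbf u-\mathbf v|^2>0$, we have
$$2\langle\mathbf u,\mathbf v\rangle<|\mathbf u|^2+|\mathbf v|^2\le4 .$$
This gives two facts.

* **(a)** Distinct vertices have at most one common neighbour. Equivalently, $G$ has no 4-cycle.
* **(b)** Distinct short vertices are not linked.

### There is no short vertex

Suppose that $p$ is short.

**Claim.** *Let $q,r\ne p$ be distinct vertices linked to $p$. Then $q$ and $r$ have a common neighbour $c$. If $c\not\sim p$, then $c$ is short.*

*Proof of the claim.* By (b), $|\mathbf q|^2=|\mathbf r|^2=2$. The nonzero vector $\mathbf x=\mathbf q+\mathbf r-2\mathbf p$ therefore has $|\mathbf x|^2=2\langle\mathbf q,\mathbf r\rangle$. So $q$ and $r$ have a common neighbour $c$, and $|\mathbf x|^2=2$.

Suppose $c\not\sim p$. Every $z\in N(c)\setminus\{q,r\}$ is linked to both $q$ and $r$, so
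$$0<|\mathbf x-\mathbf z|^2=|\mathbf z|^2-2+4\langle\mathbf p,\mathbf z\rangle\le4\langle\mathbf p,\mathbf z\rangle .$$
Thus every vertex of $N(c)$, including $q$ and $r$, has a neighbour in $N(p)$. By (a), each vertex of $N(p)$ has at most one neighbour in $N(c)$. Hence $d_c\le d_p$, which proves the claim.

Since $d_p\ge2$, we can choose distinct neighbours $a,b$ of $p$. By (b), we may assume $d_b=d\ge3$. Choose $q\in N(a)\setminus\{p\}$ and distinct $r_1,r_2\in N(b)\setminus\{p\}$. By (a), $q\not\sim b$, and in particular $q\ne r_1,r_2$.

By the claim, $q$ and $r_i$ have a common neighbour $c_i$ for $i=1,2$. Since $q\not\sim b$, we have $c_i\ne b$. So by (a), $r_i$ is the only neighbour of $c_i$ in $N(b)$. It follows that $c_1\ne c_2$ and that neither is adjacent to $p$. By the claim, both are short. But they have the common neighbour $q$, contradicting (b).

### Conclusion

The graph $G$ is therefore $d$-regular. By (a), $B=A(H)+2I$, where $H$ is the graph joining distinct linked vertices of $G$. The rows of $B$ sum to $d^2-d+2$, so $H$ is regular of degree $d^2-d\ge6$. By Lemma 2, every component of $H$ is complete. So being linked is transitive, and Lemma 1 gives $G\in\mathcal P_d$. ∎

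## References

[AF] O. Arizmendi and J. Fernandez Hidalgo, *Graphs of maximal energy with fixed maximal degree*, arXiv:2102.13237.

[AJJ] H. Acharya, B. Jeter and Z. Jiang, *Median eigenvalues of subcubic graphs*, arXiv:2502.13139.

[AJZ] H. Acharya, Z. Jiang and S. Zhang, *Bounds on median eigenvalues of graphs of bounded degree*, arXiv:2603.27434.

[CGSS] P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, *Line graphs, root systems, and elliptic geometry*, J. Algebra 43 (1976), 305–327.

[CRS] D. Cvetković, P. Rowlinson and S. Simić, *Spectral Generalizations of Line Graphs*, London Math. Soc. Lecture Note Series 314, Cambridge University Press, 2004.

[DC] M. Doob and D. Cvetković, *On spectral characterizations and embeddings of graphs*, Linear Algebra Appl. 27 (1979), 17–26.

[DHK] E. R. van Dam, W. H. Haemers and J. H. Koolen, *Regular graphs with maximal energy per vertex*, J. Combin. Theory Ser. B 107 (2014), 123–131.

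[ERS] P. Erdős, A. Rényi and V. T. Sós, *On a problem of graph theory*, Studia Sci. Math. Hungar. 1 (1966), 215–235.

[GZ] Y. Guo and D. Zhang, *Finite projective planes meet spectral gaps*, arXiv:2509.06247.

[JMZ] J. Jost, R. Mulas and D. Zhang, *Petals and books: the largest Laplacian spectral gap from 1*, J. Graph Theory 104 (2023); arXiv:2110.08751.

[MT] B. Mohar and B. Tayfeh-Rezaie, *Median eigenvalues of bipartite graphs*, J. Algebraic Combin. 41 (2015), 899–909; arXiv:1312.2613.
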